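\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\BB}{\mathbb B}
\newcommand{\bP}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\sC}{\mathscr C}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\vNC}{\widehat{\mathsf{NC}}}
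\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inc}{inc}

\begin{document}
\title{Exact Hausdorff measure of the space-time difference profile in the directed landscape via local times along curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The difference of two height functions driven by the same directed landscape is locally constant off a closed fractal set. For two point sources, Ganguly and Zhang proved that this set has Hausdorff dimension $5/3$, and that the non-constancy set along one fixed vertical line has dimension $2/3$.

We determine the exact Hausdorff measures of both sets. The gauges are $r^{5/3}(\log\log\frac1r)^{1/3}$ and $r^{2/3}(\log\log\frac1r)^{1/3}$, and the resulting measures are deterministic multiples of the spatial variation of the profile and of its density along the line. These identities hold on a single event of probability one for all pairs of initial conditions, and with the line replaced by any curve that is H\"older continuous of some order greater than $2/3$. This threshold cannot be lowered. For ordered initial conditions we also show that along every such curve the profile either is constant or varies on a set of positive and finite measure.

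The proofs rest on a Harnack inequality for level lines, an ergodic bound that is uniform over curves, and an energy inequality that gives a cubic exponential tail.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Planar last passage percolation assigns to two points the largest weight that a directed path between them can collect from a random environment. Such models are expected, and in solvable cases known, to lie in the Kardar--Parisi--Zhang (KPZ) class: over a time $t$, weights fluctuate by $t^{1/3}$ and optimal paths wander by $t^{2/3}$. The scaling limit is the directed landscape of Dauvergne, Ortmann and Vir\'ag \cite{DOV}. Its scale invariance produces many random fractals. This paper finds the exact size of one of them, the set on which a difference of passage times fails to be locally constant.

\subsection{Directed landscape}

The directed landscape is a random continuous function $\cL(y,s;x,t)$, defined for $s<t$, which satisfies
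\[
\cL(y,s;x,t)=\max_{z}\ \cL(y,s;z,s')+\cL(z,s';x,t),\qquad s<s'<t.
\]
A geodesic is a continuous path $\pi:[s,t]\to\R$ along whose graph $\cL$ is additive. An \emph{initial condition} is a function $h_0:\R\to\R\cup\{-\infty\}$ that is not identically $-\infty$, is bounded above on compact sets, and has $\limsup_{|y|\to\infty}h_0(y)/y^2\le0$. Its height function
\[
h(x,t)=\sup_y\ h_0(y)+\cL(y,0;x,t)
\]
is continuous on $\HH=\R\times(0,\infty)$. For $0<s<t$ we have $h(x,t)=\max_y h(y,s)+\cL(y,s;x,t)$, and we call an optimal $y$ a \emph{maximizer at time $s$}.

\medskip\noindent\textbf{Difference profile:} Given initial conditions $f_0,g_0$ with height functions $f,g$, put
\[
\cD=g-f,
\]
and let $\NC\subset\HH$ be the set of points that have no neighborhood on which $\cD$ is constant. The basic example is, up to a choice of sign,
\begin{equation}\label{eq:point}
\cD(x,t)=\cL(1,0;x,t)-\cL(-1,0;x,t).
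\end{equation}

Basu, Ganguly and Hammond \cite{BGH} introduced \eqref{eq:point} and showed that at a fixed time it increases on a set of dimension $1/2$. That set was identified with the endpoints of disjoint geodesics in \cite{BaGH}, and the fixed-time profile was compared with Brownian local time in \cite{GH,Diso}. No such description is available in the time direction, where the profile is not monotone. Ganguly and Zhang \cite[Theorems 2.1 and 2.2]{GZ} overcame this by decomposing the profile into level lines. They proved that for \eqref{eq:point}, almost surely, $\NC$ has dimension $5/3$ and the non-constancy set of $\cD(0,\cdot)$ has dimension $2/3$.

Later work has treated differences of Busemann functions \cite{BSS,RS}, exceptional points along a geodesic \cite{Bh}, and geodesic stars and networks \cite{D27,DP}. To our knowledge, the two dimensions of \cite{GZ} have remained the sharpest statements about the size of these two sets.

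The model for a complete answer is Brownian motion. Its local time is an exact Hausdorff measure of the zero set, by Taylor and Wendel \cite{TW}, and the same holds at all levels simultaneously, by Perkins \cite{Pe}. We prove the analogous statements for $\cD$.

\section{Main results}

\subsection{Exact Hausdorff measures}

For a gauge function $\phi$ let
\[
\cH^\phi(A)=\lim_{\delta\searrow0}\inf\Big\{\sum_i\phi(\diam U_i):A\subset\bigcup_iU_i,\ \diam U_i\le\delta\Big\},
\]
with Euclidean diameters. For small $r$ our gauges are
\[
\phi_1(r)=r^{2/3}\big(\log\log\tfrac1r\big)^{1/3},\qquad \phi_2(r)=r^{5/3}\big(\log\log\tfrac1r\big)^{1/3}.
\]
We will see that $\cD(\cdot,t)$ always has locally bounded variation. Let $\mu_t$ be its total variation measure, and let $\zeta(dx\,dt)=\mu_t(dx)\,dt$.

\begin{theorem}\label{thm:2d}
There is a constant $c_2\in(0,\infty)$ such that almost surely the following holds for every pair of initial conditions. The measure $\zeta$ is locally finite, its support is $\NC$, and
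\[
\cH^{\phi_2}(\NC\cap A)=c_2\,\zeta(A)\qquad\text{for every Borel set }A\subset\HH.
\]
\end{theorem}

A \emph{regular curve} is a real function $\gamma$ on a compact subinterval of $(0,\infty)$ that is H\"older continuous of some order greater than $2/3$. Let $\vNC_\gamma$ be the set of times near which $t\mapsto\cD(\gamma(t),t)$ is not constant. It is contained in $\NC_\gamma=\{t:(\gamma(t),t)\in\NC\}$. Write $[x\pm w]=[x-w,x+w]$ and set
\[
\kappa_{\gamma,w}(dt)=(2w)^{-1}\mu_t([\gamma(t)\pm w])\,dt.
\]
When $\gamma\equiv x$ we use the subscript $x$.

\begin{theorem}\label{thm:1d}
There is a constant $c_1\in(0,\infty)$ such that almost surely the following holds for every pair of initial conditions and every regular curve $\gamma$. As $w\searrow0$, the measures $\kappa_{\gamma,w}$ converge weakly to a finite measure $\kappa_\gamma$, and
\[
\cH^{\phi_1}(\vNC_\gamma\cap A)=\cH^{\phi_1}(\NC_\gamma\cap A)=c_1\,\kappa_\gamma(A)\qquad\text{for every Borel set }A\subset\R.
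\]
\end{theorem}

Call a pair \emph{ordered} if $\cD(\cdot,t)$ is non-decreasing for every $t>0$. By the quadrangle inequality, this holds if $g_0-f_0$ is non-decreasing, or if $\{f_0>-\infty\}$ lies to the left of $\{g_0>-\infty\}$, as in \eqref{eq:point}.

\begin{theorem}\label{thm:supp}
Almost surely, for every ordered pair and every regular curve, the support of $\kappa_\gamma$ is $\vNC_\gamma$. Hence either $\cD$ is constant along $\gamma$, or $0<\cH^{\phi_1}(\vNC_\gamma)<\infty$.
\end{theorem}

\begin{cor}\label{cor:point}
For the profile \eqref{eq:point}, almost surely $\NC$ has positive and $\sigma$-finite $\cH^{\phi_2}$-measure, and for all $x\in\R$ simultaneously, the non-constancy set of $\cD(x,\cdot)$ has positive and $\sigma$-finite $\cH^{\phi_1}$-measure.
\end{cor}

This contains both dimension theorems of \cite{GZ}. The measures $\zeta$ and $\kappa_0$ are the ones used there for the lower bounds.

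\begin{rem}
The threshold $2/3$ cannot be lowered. A level line of \eqref{eq:point} is H\"older of every smaller order (Lemma \ref{lem:reg} and Step 1 of Section \ref{sec:gen}), and along it $\NC_\gamma$ is a whole interval while $\vNC_\gamma$ is empty.

We do not treat curves of order exactly $2/3$, and we prove Theorem \ref{thm:supp} only for ordered pairs. The constants are $c_d=\beta_d^{1/3}$, where $\beta_d$ is the tail rate in \eqref{eq:beta}; we do not compute their values. The geodesic zero set, also studied in \cite{GZ}, is not considered here.
\end{rem}

\subsection{Key ideas in the proofs}

By the density method of Rogers and Taylor \cite{RT}, two things must be shown. The upper density of the natural measure relative to the gauge is at most some constant almost everywhere, and the points of the set where it is smaller than that constant are null for the Hausdorff measure. We do this for a stationary pair $(f,g)$, which at each fixed time is an explicit function of two Brownian motions.

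\medskip\noindent\textbf{Local times along curves:} As in \cite{GZ}, we decompose $\kappa_\gamma$ over level lines. A spatial shift of the endpoint amounts to a linear tilt of one Airy process, and the Brownian Gibbs property makes a small tilt cheap. The resulting Harnack inequality lets us compare tubes of different widths. A regular curve looks vertical under KPZ scaling, so each comparison involves only polynomially many vertical segments. This is why all curves can be handled at once.

\medskip\noindent\textbf{The cubic tail:} The power $1/3$ of the iterated logarithm reflects a tail $e^{-\beta M^3}$ for the mass of a unit time interval. Formally that mass is $\int(\partial_xg-\partial_xf)\,dt$. The square of the local slope of a height function is controlled by its growth in time, and the growth telescopes. This gives the tail with no logarithmic loss.

\medskip\noindent\textbf{From typical points to all curves:} An ergodic bound shows that a rare local event is also rare along every regular curve. It applies to Lipschitz observables, which cannot detect points of $\NC$ with very little mass nearby. Those points are removed by a fixed-time estimate.

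\medskip\noindent\textbf{General initial conditions:} The spike argument of \cite[Section 6.3]{GZ} takes us to point sources. Every height function is locally a maximum of finitely many of these.

\medskip\noindent\textbf{Organization of the remaining text.} Section \ref{sec:prelim} collects the inputs. Section \ref{sec:lt} constructs $\kappa_\gamma$ and finds its support. Sections \ref{sec:erg} and \ref{sec:tail} prove the ergodic bound and the tail estimate, which Section \ref{sec:stat} combines for the stationary pair. Section \ref{sec:gen} deduces the main theorems. The fixed-time estimate is in Appendix \ref{sec:thin}.

\section{Preliminaries}\label{sec:prelim}

The constants $c,C>0$ may change from line to line, and $|E|$ is the Lebesgue measure of a set $E$.

\subsection{Directed landscape}

We use the following known facts.
\begin{enumerate}[(L1)]
\item \cite{DOV} The landscape has independent increments over disjoint time intervals. Its law is invariant under translations, time reversal and the $1:2:3$ scaling. For fixed $s<t$, the field $(y,x)\mapsto\cL(y,s;x,t)+(x-y)^2/(t-s)$ is stationary under all translations of $\R^2$. For $y<y'$, the function $\cL(y',s;\cdot,t)-\cL(y,s;\cdot,t)$ is non-decreasing (the quadrangle inequality).
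\item \cite[Corollary 10.7]{DOV} There is a random $R$ with $\PP[R>m]\le Ce^{-cm^{3/2}}$ such that for all arguments,
\[
\Big|\cL(y,s;x,t)+\frac{(x-y)^2}{t-s}\Big|\le R(t-s)^{1/3}\log^2\Big(2+\|(y,s,x,t)\|+\frac1{t-s}\Big).
\]
\item \cite{CH} The process $\cL(\cdot,0;0,1)$ has the law of the top line of the parabolic Airy line ensemble. Given the lower lines and its own values outside an interval, it is a Brownian bridge of variance $2$ on that interval, conditioned to stay above the second line.
\item \cite{Ha}, in the form of \cite[Lemma 3.15 and Theorem 3.16]{GZ}. For $l>1$, the function $\cL(l,0;\cdot,1)-\cL(-l,0;\cdot,1)$ is non-constant on $[-w,w]$ with probability at most $Clw^{1/2}e^{C|\log w|^{5/6}}$.
\item \cite[Proposition 3.5]{D27} Almost surely the following holds. If the endpoints of geodesics $\pi_n$ converge to $(y,s)$ and $(x,t)$, with $s<t$, then a subsequence converges in overlap to a geodesic $\pi$ between these points. In particular, on each compact subinterval of $(s,t)$ this subsequence eventually coincides with $\pi$.
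\end{enumerate}

\subsection{The stationary pair and its Palm law}

Let $S$ and $X$ be independent two-sided Brownian motions of variance $4$, with drifts $0$ and $1$, independent of $\cL$. Put $\overline X(x)=\sup_{y\le x}X(y)$ and
\[
f_0=(S-X)/2,\qquad g_0=f_0+\overline X-\overline X(0).
\]
This is a two-component marginal of the stationary horizon. By \cite[Theorem 2.1]{BSS}, the spatial increments of $(f,g)$ have the same joint law at every time. \emph{Outside Section \ref{sec:gen}, $(f,g)$ is this stationary pair unless another law is named.} Let $\cF_t$ be generated by the initial conditions and the landscape up to time $t$.

At a fixed time, $\mu_t$ has the law of $d\overline X$, which has intensity $1$. The support of $d\overline X$ is the zero set of the reflected Brownian motion $Z=\overline X-X$. The variable $Z(0)$ is exponential of rate $1/2$, and $\mu_0([0,w])=(\max_{[0,w]}X-Z(0))_+$. So for $w\le1$,
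\begin{equation}\label{eq:fixed}
\PP[0<\mu_t([0,w])\le b]\le b,\qquad c\sqrt w\le\PP[\mu_t([0,w])\ge\sqrt w]\le\PP[\mu_t([0,w])>0]\le C\sqrt w.
\end{equation}

For $\theta\ge0$ let $W(x)=W_0(x)+\theta|x|$, where $W_0$ is an independent copy of $S$. Let $\overline W(x)$ be the maximum of $W$ between $0$ and $x$. Denote by $\bP_\theta$ the law of the pair started from
\[
f_0=(S-W)/2+\overline W\one_{x<0},\qquad g_0=(S-W)/2+\overline W\one_{x>0}.
\]
The law $\bP_0$ is scale invariant. For $p=(x,t)$ and $r>0$ define
\[
\cD_{p,r}(y,s)=r^{-1/3}\big(\cD(x+r^{2/3}y,t+rs)-\cD(p)\big),\qquad s\ge0.
\]

\begin{lemma}\label{lem:palm}
For measurable $F\ge0$, an interval $I$ and $t\ge0$,
\[
\E\int_IF(\cD_{(x,t),r})\,\mu_t(dx)=|I|\int F(\cD)\,d\bP_{r^{1/3}}.
\]
\end{lemma}
\begin{proof}
By scaling and stationarity, take $r=1$ and $t=0$. By the ergodic theorem, the Palm law of $X$ with respect to $d\overline X$ is its limiting law as seen from its first passage point at a high level. To the right of that point $X$ is a Brownian motion with drift $1$. By Williams' time reversal \cite{Wi}, $y\mapsto-X(-y)$ is an independent one conditioned to stay positive. By \cite{RP}, the latter has the law of $2\overline W-W$, whose future infimum is $\overline W$. Thus $(X,\overline X)=(W,\overline W)$ on the right and $(X,\overline X)=(W-2\overline W,-\overline W)$ on the left, which gives $\bP_1$.
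\end{proof}

\subsection{Regularity and concentration}

Our estimates involve a small parameter, called $r$ unless stated otherwise. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(r^K)$ for every $K$, uniformly in all deterministic parameters. Following the usage of random matrix theory, we write $Y\prec Y'$ if for all $\eps,K>0$, w.o.p.
\[
|Y|\le r^{-\eps}Y'+r^K.
\]
Polynomially many such relations hold simultaneously. For variables bounded by a power of $1/r$, Markov's inequality shows that $\prec$ is preserved by conditional expectation, and by integration over a deterministic parameter against a bounded measure. In Lemmas \ref{lem:harnack}, \ref{lem:widths} and \ref{lem:hit}(a,b), all lengths are at least a fixed power of $r$.

Define the level lines $\vartheta_\ell(t)=\inf\{x:\cD(x,t)\ge\ell\}$. Then $\mu_t$ is the image of Lebesgue measure under $\ell\mapsto\vartheta_\ell(t)$. Let $\BB=[-9,9]\times[0,9]$.

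\begin{lemma}\label{lem:reg}
There are a constant $C_0$ and a random $\Lambda\ge1$ with all moments finite such that, with $\omega(u)=\Lambda\log^{C_0}(2+1/u)$, the following hold for $h\in\{f,g\}$, $(x,t)\in\BB$, $u\le1$ and $s\ge0$ with $|s-t|\le u$.
\begin{enumerate}[(i)]
\item If $|y-x|\le u^{2/3}$, then $|h(x,t)-h(y,s)|\le\omega(u)u^{1/3}$.
\item If $s<t$ and $|b|\le2u^{-1/3}$, every maximizer of $h(y,s)+\cL(y,s;x,t)+by$ is within $\omega(u)u^{2/3}$ of $x$.
\item If $\omega(u)u^{2/3}\le1$ and $\vartheta_\ell(t)=x$, then $|\vartheta_\ell(s)-x|\le\omega(u)u^{2/3}$.
\end{enumerate}
Moreover $(x,t)\in\NC$ if and only if $x\in\supp\mu_t$.
\end{lemma}
\begin{proof}
The increments of $h(\cdot,s)$ are Brownian with drift $\pm1/2$, and independent of the later landscape. By (L2) and scaling, $u^{-1/3}(h(x,s+u)-h(x,s))$ therefore has a stretched exponential tail, uniformly in $u\le1$. Dyadic chaining gives (i). A union bound over translates of $\BB$ extends (i) to all $x\in\R$, at the price of a factor $\log^C(2+|x|)$.

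For (ii), let $|y-x|=zu^{2/3}$ with $z\ge1$. Comparing the maximizer $y$ with the competitor $x$, and using (L2), gives $z^2\le C(\omega(u)+R\log^2(2+1/u))\,z\log^C(2+z)$. This proves (ii), also on a larger box, after enlarging $\Lambda$ and $C_0$.

If $y_f,y_g$ are maximizers at time $s<t$ for $f(x,t)$ and $g(x,t)$, then using each as a competitor for the other gives
\begin{equation}\label{eq:mp}
\cD(y_f,s)\le\cD(x,t)\le\cD(y_g,s).
\end{equation}
So $\cD(x-\delta,s)\le\cD(x,t)\le\cD(x+\delta,s)$ with $\delta=\omega(u)u^{2/3}$. Applying this at $x\pm\delta$ shows that it also holds for $s>t$. Both (iii) and the last assertion follow.
\end{proof}

Couple the laws $\bP_\theta$, $\theta\le1$, through the same $S,W_0,\cL$, and call the profiles $\cD^\theta$. The initial conditions at $y$ differ by at most $2\theta|y|$, and by (L2) the relevant maximizers are $\prec1$. Hence
\begin{equation}\label{eq:drift}
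\sup_{[-1,1]\times[0,1]}|\cD^\theta-\cD^0|\prec\theta.
\end{equation}

\begin{lemma}\label{lem:conc}
Let $Y(t)\in[0,b]$ be a measurable process with $Y(t)$ being $\cF_{t+u}$-measurable, and let $\overline Y(t)=\E[Y(t)\mid\cF_{t-u}]$. For a deterministic interval $J$ and $0<\delta\le1$, w.o.p.
\[
\Big|\int_J(Y-\overline Y)\,dt\Big|\le\delta\int_J\overline Y\,dt+\delta^{-1}bu\log^2r.
\]
\end{lemma}
\begin{proof}
Let $Q(t)=(\pm\delta(Y-\overline Y)-\delta^2\overline Y)/b$. Since $e^v\le1+v+v^2$ for $|v|\le1$, we have $\E[e^{Q(t)}\mid\cF_{t-u}]\le1$. Multiply these along an arithmetic progression of step $2u$, and apply Jensen's inequality to its offset. This gives $\E\exp((2u)^{-1}\int_JQ)\le1$, and Markov's inequality finishes the proof.
\end{proof}

\section{Local times along curves}\label{sec:lt}

For $\alpha\in(2/3,1]$ let $\Gamma_\alpha$ be the set of $\gamma:\R\to[-1,1]$ with $|\gamma(t)-\gamma(s)|\le|t-s|^\alpha$, and put $\eta_\alpha=(\alpha-2/3)/10$. Every regular curve is locally a translate of a member of some $\Gamma_\alpha$ with $\alpha$ rational. By stationarity, it suffices to prove our results for a fixed $\Gamma_\alpha$ and times in $[1,2]$.

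For a measure $\lambda$ on the levels, put
\[
\mu^\lambda_t(I)=\lambda\{\ell:\vartheta_\ell(t)\in I\},\qquad\kappa^\lambda_{\gamma,w}(dt)=(2w)^{-1}\mu_t^\lambda([\gamma(t)\pm w])\,dt.
\]
We use the superscript $\ell$ for a unit mass at $\ell$, and $E$ for Lebesgue measure on a set $E$.

\subsection{A Harnack inequality for level lines}

\begin{lemma}\label{lem:harnack}
Fix $c>0$. Let $(x,t)\in\BB$ and $u\le\min(t,1)$, and let $\nu$ be the conditional law of $\vartheta_\ell(t)$ given $\cF_{t-u}$. If $\delta\le r^c$, $|a|\le\delta u^{2/3}$ and $I\subset[x\pm u^{2/3}/2]$ is an interval, then
\[
\nu(I+a)-\nu(I)\prec\delta\,\nu(I).
\]
\end{lemma}
\begin{proof}
Condition on $\cF_s$, where $s=t-u$, and rescale so that $x=0$ and $u=1$. Let $\cP(y)=\cL(y,s;0,t)$ and
\[
\Delta_z(\cP)=\max_y\{g(y,s)+\cP(y)+2zy\}-\max_y\{f(y,s)+\cP(y)+2zy\}.
\]
By the stationarity in (L1), $\cD(z,t)$ and $\Delta_z(\cP)$ have the same conditional law for each $z$.

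The function $z\mapsto\Delta_z$ is continuous and non-decreasing. Indeed, let $z<z'$, let $y$ be optimal for $g$ at $z$, and let $y'$ be optimal for $f$ at $z'$. Use $\max(y,y')$ as a competitor for $g$ at $z'$ and $\min(y,y')$ for $f$ at $z$, and recall that $\cD(\cdot,s)$ is non-decreasing. Comparing distribution functions now shows that $\nu$ is the law of $\inf\{z:\Delta_z(\cP)\ge\ell\}$.

Let $L=r^{-\eps}$, and let $\mathsf z(\cP)$ be this infimum when both maxima are restricted to $|y|\le L$. By Lemma \ref{lem:reg}(ii), w.o.p.\ the restriction does not change $\Delta_z$ for $|z|\le1$. So on subsets of $(-1,1)$ we may replace $\nu$ by the law of $\mathsf z(\cP)$, with an error $r^K$.

Let $\varphi\ge0$ equal $2ay+2|a|L$ on $[-L,L]$, vanish outside $(-2L,2L)$, and be linear in between. Then $\mathsf z(\cP+\varphi)=\mathsf z(\cP)-a$. Apply (L3) on $[-2L,2L]$. If a bridge $B$ stays above the second line, so does $B+\varphi$. The Cameron--Martin formula therefore gives
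\[
\PP[\mathsf z(\cP)\in I+a]=\PP[\mathsf z(\cP+\varphi)\in I]\le\E\Big[\one[\mathsf z(\cP)\in I]\exp\Big(\tfrac12\int\varphi'\,d\cP\Big)\Big].
\]
The exponent is at most $C|a|\max_{y\in\{\pm L,\pm2L\}}|\cP(y)|$. By (L1) and (L2), this maximum is $4L^2$ plus a variable with tail $Ce^{-cm^{3/2}}$. For small $\eps$ the right side is thus at most $(1+C\delta L^2)\PP[\mathsf z(\cP)\in I]+r^K$. Exchanging $I$ and $I+a$ gives the reverse bound.
\end{proof}

We next turn this into a comparison of vertical tubes.

\begin{lemma}\label{lem:widths}
Let $\lambda$ be deterministic with total mass at most $1$. Let $|x|\le2$, $\delta\le r^c$, $w'\in[w/4,w]$ and $u=(w/\delta)^{3/2}\le1/2$. Let $T\subset[1/2,3]$ be a random set with $\{t\in T\}\in\cF_{t-u}$. Suppose that $m$ is deterministic and that w.o.p.\ $\mu^\lambda_t([x\pm w])\le m$ for all $t\in T$. Then
\[
\kappa^\lambda_{x,w}(T)-\kappa^\lambda_{x,w'}(T)\prec\delta\,\kappa^\lambda_{x,w}(T)+\delta^{-5/2}w^{1/2}m.
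\]
\end{lemma}
\begin{proof}
Let $Y,Y'$ be the densities of the two measures, multiplied by $\one_T$. We may truncate them at $2m/w$. For any measure $\nu$,
\[
\int_{-w'}^{w'}\nu([x+a\pm w])\,da=\int_{-w}^w\nu([x+a\pm w'])\,da.
\]
Applying Lemma \ref{lem:harnack} to both sides and integrating over $\lambda(d\ell)$ gives $\overline Y-\overline{Y'}\prec\delta\overline Y$. Now apply Lemma \ref{lem:conc} to $Y$ and $Y'$, noting that $\delta^{-1}u\,m/w=\delta^{-5/2}w^{1/2}m$.
\end{proof}

\subsection{Construction of the limit}

\begin{prop}\label{prop:lt}
Fix $0<\eta\le\eta_\alpha$. The following hold simultaneously for all $\gamma\in\Gamma_\alpha$, all intervals $J\subset[1/2,3]$ with $|J|\le r$, all Borel sets $E$, and all $0<v\le r^{2/3+\eta}$. W.o.p.\ the limit $\kappa^E_\gamma(J)=\lim_{w\searrow0}\kappa^E_{\gamma,w}(J)$ exists, and
\[
\kappa^E_\gamma(J)\prec r^{1/3}|E|,\qquad\kappa^E_{\gamma,v}(J)-\kappa^E_\gamma(J)\prec r^{1/3+\eta/30}|E|.
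\]
For $E=\R$ these bounds hold with $r^{1/3}$ in place of $|E|$.
\end{prop}
\begin{proof}
\textbf{Step 1: halving the width.} In this step the small parameter is $w$. Let $\rho=w^{3(1-\eta)/2}$, so that $(2\rho)^\alpha\le w^{1+\eta}$. Apply Lemma \ref{lem:widths} to a single level $\ell$, with $m=1$, $\delta=w^{\eta/10}$ and larger width $3w/2$. Do so for all axes, smaller widths and time intervals from a grid of mesh $w^4$. By Fubini's theorem and Markov's inequality, w.o.p.\ all these estimates hold for all levels taken by $\cD$ on $\BB$, except for a set of levels of measure $w^{K+2}$.

Take a non-exceptional $\ell$, a width $w'\in[w/2,w]$ and an interval $I$ with $\rho\le|I|\le2\rho$. Over $I$, the tubes of half-widths $w$ and $w'$ around $\gamma$ lie between grid tubes with a common axis, whose half-widths differ from theirs by at most $2w^{1+\eta}$. Hence
\[
|\kappa^\ell_{\gamma,w}(I)-\kappa^\ell_{\gamma,w'}(I)|\le w^{\eta/15}\kappa^\ell_{\gamma,2w}(I)+w^{1/2-\eta/3}.
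\]
The left side vanishes unless $\vartheta_\ell$ comes within $w$ of $\gamma$ during $I$. If it does, then by Lemma \ref{lem:reg}(iii) it stays within $\hat w=w^{1-21\eta/20}$ of $\gamma$ throughout $I$, so that $\kappa^\ell_{\gamma,\hat w}(I)\ge\frac12w^{1/2-9\eta/20}$. The last term above may therefore be replaced by $2w^{7\eta/60}\kappa^\ell_{\gamma,\hat w}(I)$. Sum over a partition of $J$ and integrate over $\ell\in E$. W.o.p., for all $\gamma,E,w'$ and all $J$ with $|J|\ge\rho$, we get
\begin{equation}\label{eq:halve}
|\kappa^E_{\gamma,w}(J)-\kappa^E_{\gamma,w'}(J)|\le w^{\eta/20}\sup_{w\le v\le1}\kappa^E_{\gamma,v}(J)+w^K.
\end{equation}

\textbf{Step 2: iteration.} By taking differences we may assume instead that $r\le|J|\le2r$. Let $w_0\in[r^{2/3+\eta},2r^{2/3+\eta}]$ be a power of $2$. W.o.p., \eqref{eq:halve} applies to $J$ for every dyadic $w\le w_0$. For $v\ge w_0$ we trivially have $\kappa^E_{\gamma,v}(J)\le r^{1/3-\eta}|E|$. Iterating \eqref{eq:halve} gives $\sup_{v\le1}\kappa^E_{\gamma,v}(J)\le2r^{1/3-\eta}|E|+r^K$. Here $\eta$ can be arbitrarily small, so the supremum is $\prec r^{1/3}|E|$.

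Insert this into \eqref{eq:halve}, with the original $\eta$, and sum over dyadic widths. This gives the limit and both bounds. Finally, by Lemma \ref{lem:reg}(i), the levels taken within $r^{2/3}$ of $\gamma$ during $J$ lie in an interval of length $\prec r^{1/3}$.
\end{proof}

\begin{cor}\label{cor:lt}
Almost surely the following hold for all $\gamma,\gamma'\in\Gamma_\alpha$, on the time interval $[1/2,3]$.
\begin{enumerate}[(a)]
\item $\kappa_{\gamma,w}$ converges weakly to a measure $\kappa_\gamma$, and its total mass is bounded uniformly in $\gamma$ and $w\le1$.
\item $\kappa_\gamma\{t:\cD(\gamma(t),t)=\ell\}=0$ for every $\ell$. In particular $\kappa_\gamma$ has no atoms and is carried by $\vNC_\gamma$.
\item $\zeta(dx\,dt)=\kappa_x(dt)\,dx$.
\item For some $c>0$ and all small $r$, if $|J|\le r$ and $|\gamma-\gamma'|\le r^\alpha$ on $J$, then $|\kappa_\gamma(J)-\kappa_{\gamma'}(J)|\le r^{2/3+c}$.
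\end{enumerate}
\end{cor}
\begin{proof}
Apply the Borel--Cantelli lemma along dyadic $r$. Part (a) is immediate, and (c) holds because the convergence is uniform in $x$. For (b), let $E$ be an open interval containing $\ell$. The measures $\kappa_\gamma$ and $\kappa_\gamma^E$ agree on the open set $\{t:\cD(\gamma(t),t)\in E\}$, and $\kappa^E_\gamma$ has mass at most $r^{-1}|E|+r$. Let $|E|\to0$ and then $r\to0$. For (d), take $v=r^{2/3+\eta}/2$. The $v$-tube of $\gamma'$ lies between the $(v\pm r^\alpha)$-tubes of $\gamma$, and $r^\alpha/v\le2r^{9\eta}$.
\end{proof}

\subsection{Non-degeneracy}

\begin{prop}\label{prop:supp}
Almost surely, $\supp\kappa_\gamma=\vNC_\gamma$ for every regular curve $\gamma$.
\end{prop}

The idea is that levels which cross $\gamma$ at many separate times must leave some mass behind. So where $\kappa_\gamma$ vanishes, any change of $\cD$ is concentrated in time, more strongly than H\"older continuity allows.

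\begin{proof}
Let $\gamma\in\Gamma_\alpha$ and $\eta=\eta_\alpha$, and write $\inc(J)$ for the absolute increment of $\cD(\gamma(\cdot),\cdot)$ over $J$. For dyadic $r$, let $N\asymp r^{-\eta/30}$ be a power of $2$, and put $r_1=r/N$. We claim that almost surely the following holds for all small $r$ and all $\gamma$.

\emph{Let $J\subset[1,2]$ be a dyadic interval of length $r$ with $\inc(J)\ge r^2$, such that $\kappa_\gamma$ vanishes on the $r$-neighborhood of $J$. Then some dyadic $I\subset J$ of length $r_1$ has $\inc(I)\ge N^{-1/4}\inc(J)$.}

Suppose that $\kappa_\gamma$ vanishes on an open interval where $\cD$ is not constant along $\gamma$. Then there is such a $J$ for every small $r$, and the claim can be iterated indefinitely. This produces arbitrarily short intervals with $\inc(I)\ge c|I|^{1/4}$, contradicting Lemma \ref{lem:reg}(i). With Corollary \ref{cor:lt}(b), the proposition follows.

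To prove the claim, choose an interval $E$ with endpoints in $r^3\Z$, lying between the values of $\cD$ at the two ends of $J$, with $m:=|E|\in[\inc(J)/2,1]$. Choose $x\in r\Z$ within $2r^\alpha$ of $\gamma$ on $J$. There are polynomially many triples $(J,E,x)$, so we may treat them as deterministic. For small $\eps>0$ put
\[
w_j=r_1^{2/3}r^{-j\eps},\qquad u=w_2^{3/2},\qquad M_j(t)=\mu^E_t([x\pm w_j]),\qquad m'=mN^{-1/8},
\]
and let $T=\{t\in J:M_3(t-u)\le m'\}$. By Lemma \ref{lem:reg}(iii), $M_1\le m'$ on $T$.

Let $v=r^{2/3+\eta}/2$. Since $\kappa_\gamma$ vanishes on $J'=J\cup(J-u)$, Proposition \ref{prop:lt} gives
\[
w_j\,\kappa^E_{x,v}(J')\le2w_j\,\kappa^E_{\gamma,2v}(J')\le r^{-C\eps}r_1^{2/3}r^{1/3}N^{-1}m\le r^{-C\eps}r_1m'\qquad(j\le3).
\]
Apply Lemma \ref{lem:widths} with $\delta=r^\eps$, in $O(\log\frac1r)$ steps, to pass from width $w_1$ to width $v$ on $T$, and from $w_3$ to $v$ on $J-u$. In the first case all time lags are at most $u$, so $T$ is allowed. We obtain
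\[
\int_TM_1\,dt\le r^{-C\eps}r_1m',\qquad m'|J\setminus T|\le\int_{J-u}M_3\,dt\le r^{-C\eps}r_1m.
\]

For a dyadic $I\subset J$ of length $r_1$, let $d_I\le\inc(I)$ be the measure of the levels in $E$ that lie strictly between the values at the ends of $I$. Then $\sum_Id_I\ge m$. Each such level line meets $\gamma$ during $I$, so $d_I\le M_1(t)$ for all $t\in I$. Therefore
\[
r_1m\le\int_TM_1\,dt+|J\setminus T|\max_Id_I\le r^{-C\eps}r_1\big(mN^{-1/8}+N^{1/8}\max_Id_I\big).
\]
For small $\eps$ this forces $\max_Id_I\ge2mN^{-1/4}$, which proves the claim.
\end{proof}

\section{An ergodic bound along curves}\label{sec:erg}

Let $\sC$ be the set of continuous functions on $[-1,1]\times[0,1]$ that vanish at the origin and are non-decreasing in space, with the uniform metric. We regard $\cD_{p,r}$ as an element of $\sC$.

\begin{prop}\label{prop:erg}
There is $\sigma\in(0,\eta_\alpha)$ with the following property. Let $r_n=e^{-cn}$ for some $c>0$, and let $\Psi_n:\sC\to[0,1]$ be deterministic and $r_n^{-\sigma}$-Lipschitz, with $\Psi_n(0)=0$. Almost surely there is $A<\infty$ such that for all large $n$,
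\[
\sup_{\gamma\in\Gamma_\alpha}\int_1^2\Psi_n(\cD_{(\gamma(t),t),r_n})\,dt\le A\,\E\Psi_n(\cD_{(0,0),r_n})+r_n^{1/3+\sigma}.
\]
\end{prop}

The proof converts an average over time into an average over space, where there is a renewal structure. We prepare with two lemmas.

\subsection{Hitting and renewal estimates}

Let $H_w(x,t)=\one[\mu_t([x\pm w])>0]$.

\begin{lemma}\label{lem:hit}
Let $|x|\le2$ and $t\in[1,2]$, let $J\subset[1,2]$ be an interval, and fix $\eps>0$.
\begin{enumerate}[(a)]
\item If $w\le u^{2/3}$ and $\hat w=r^{-\eps}u^{2/3}\le1$, then $\E[H_w(x,t)\mid\cF_{t-u}]\prec w^{1/2}u^{-1/3}H_{\hat w}(x,t)$.
\item $\int_JH_w(x,s)\,ds\prec w^{1/2}|J|^{2/3}$.
\item Almost surely, $\sup_{\gamma\in\Gamma_\alpha}\int_1^2H_w(\gamma(s),s)\,ds\le w^{1/2-\eps}$ for all small $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose that $H_w(x,t)=1$. Let $y,y'$ be maximizers at time $t-u$ for $f(x-w,t)$ and $g(x+w,t)$. The increment of $\cL(y',t-u;\cdot,t)-\cL(y,t-u;\cdot,t)$ over $[x\pm w]$ is at least that of $\cD(\cdot,t)$, so it is positive. By Lemma \ref{lem:reg}(ii) and the quadrangle inequality, w.o.p.\ the same is then true for the sources $x\mp r^{-\eps'}u^{2/3}$, for any $\eps'>0$. That event is independent of $\cF_{t-u}$, and (L4) bounds its probability. To conclude, note that w.o.p.\ $H_w(x,t)\le H_{\hat w/2}(x,t-u)\le H_{\hat w}(x,t)$.

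(b) Let $O(w)=w^{-1/2}\int_JH_w$, and fix a small $\eta$. If $w\ge r^{2\eta}|J|^{2/3}$, then trivially $O(w)\le r^{-\eta}|J|^{2/3}$. Otherwise apply (a) and Lemma \ref{lem:conc}, with $u^{2/3}=wr^{-\eta}$ and $\delta=1$, to get
\[
O(w)\prec r^{-\eta^2}O(wr^{-\eta-\eta^2})+|J|^{2/3}.
\]
After at most $C/\eta$ iterations we have $O(w)\prec r^{-C\eta}|J|^{2/3}$, and $\eta$ is arbitrary.

(c) Let $\eta=\eta_\alpha$ and $O_\gamma(w)=w^{-1/2}\int_1^2H_w(\gamma(s),s)\,ds$. Partition $[1,2]$ into intervals $I$ of length comparable to $\rho=w^{3(1-\eta)/2}$. By (b), applied to vertical grid tubes of half-width $2w$, the integral over each $I$ is $\prec w^{1/2}\rho^{2/3}$. If it is non-zero, then $H_{\hat w}(\gamma(s),s)=1$ throughout $I$, where $\hat w=w^{1-\eta-\eps}$. So almost surely $O_\gamma(w)\le w^{-\eps}O_\gamma(\hat w)$ for all $\gamma$ and all small $w$. Iterating bounds $O_\gamma(w)$ by a random constant times $w^{-\eps/\eta}$, and $\eps$ is arbitrary.
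\end{proof}

In a partition of $[1,2]$ into intervals with lengths in $[\rho,2\rho]$, call an interval \emph{active} if it contains a time at which $H_{\rho^{2/3}}(\gamma(t),t)=1$. By Lemmas \ref{lem:reg}(iii) and \ref{lem:hit}(c), almost surely, uniformly in $\gamma\in\Gamma_\alpha$,
\begin{equation}\label{eq:active}
\text{the number of active intervals is at most }\rho^{-2/3-o(1)}.
\end{equation}

In the next lemma, space and height are measured in units $r^{2/3}$ and $r^{1/3}$, so that $X$ has drift $\theta=r^{1/3}$.

\begin{lemma}\label{lem:renew}
Let $1\le L\le a\le\theta^{-2}$. Let $\Phi(x)\in[-1,1]$ be a fixed function of the increments of $(f_0,g_0)$ on $[x\pm L]$, which vanishes when $\mu_0([x\pm L])=0$. If $\E\Phi(0)=O(r^K)$ for every $K$, then $\int_0^a\Phi(x)\,dx\prec La^{1/4}$.
\end{lemma}
\begin{proof}
Let $0<x_1<x_2<\cdots$ be the right endpoints of the excursions of $Z$ of length at least $L$. The increments of $(f_0,g_0)$ over the cycles $[x_j,x_{j+1}]$ are i.i.d., and each cycle has length at least $L$. So for $j\ge2$, the variable $V_j=\int_{x_j}^{x_{j+1}}\Phi$ is a function of three consecutive cycles.

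In any interval of length $2L$, whatever the past, $Z$ avoids zero on the second half with probability at least $c$. Hence the integral of $|\Phi|$ over a cycle, or over $[0,x_1]$, is dominated by $CL$ times a geometric variable. The mean cycle length is at most $CL/\theta$, since $x_1\le4L$ with probability at least $c\theta$. By the ergodic theorem, $\E V_j=\E[x_2-x_1]\,\E\Phi(0)=O(r^K)$.

Each cycle is longer than $a$ with probability at least $ca^{-1/2}$, because $\theta^2a\le1$. So the number of cycles meeting $[0,a]$ is $\prec a^{1/2}$. Apply Bernstein's inequality to the three residue classes of $j$ modulo $3$, with a union bound over the number of terms. The cycles at the two ends contribute $\prec L$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:erg}}

We drop the index $n$ and write $F(x,t)=\Psi(\cD_{(x,t),r})$. By Lemma \ref{lem:reg}, w.o.p.\ $F(x,t)=0$ unless $H_{r^{2/3-\eps}}(x,t)=1$.

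\medskip\noindent\textbf{Step 1: centering.} It suffices to find $\sigma$ such that, when $\Psi$ is $1$-Lipschitz with $|\Psi|\le1$, $\Psi(0)=0$ and $\E F=0$, we eventually have
\begin{equation}\label{eq:centered}
\sup_{\gamma\in\Gamma_\alpha}\Big|\int_1^2F(\gamma(t),t)\,dt\Big|\le r^{1/3+3\sigma}.
\end{equation}
Indeed, let $\Psi^*(D)=\min(1,D(1,0)-D(-1,0))$. Its mean is at least $cr^{1/3}$ by \eqref{eq:fixed}, and its integral along $\gamma$ is at most $Ar^{1/3}$ by Corollary \ref{cor:lt}(a). For $\Psi$ as in the proposition, the ratio $q$ of the means of $\Psi$ and $\Psi^*$ is $\prec1$ by \eqref{eq:fixed}. Apply \eqref{eq:centered} to $r^\sigma(\Psi-q\Psi^*)/2$.

\medskip\noindent\textbf{Step 2: reduction to a vertical segment.} Let $N=r^{-\eta_\alpha}$ and $\rho=rN$. We will prove that for fixed $x$ and $|J|\in[\rho,2\rho]$,
\begin{equation}\label{eq:vertical}
\int_JF(x,t)\,dt\prec rN^{2/3-1/60}.
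\end{equation}
Assume this, and partition $[1,2]$ into such intervals. Only the active ones contribute. On each, replace $\gamma$ by a point of $r\Z$ within $C\rho^\alpha$ of it. By Lemma \ref{lem:reg}(i), this changes $F$ by $\prec r^{-1/3}\rho^{\alpha/2}H_{r^{2/3-\eps}}(\gamma(t),t)$. By Lemma \ref{lem:hit}(c), \eqref{eq:active} and \eqref{eq:vertical}, the left side of \eqref{eq:centered} is at most
\[
r^{1/3-o(1)}\big(r^{-1/3}\rho^{\alpha/2}+N^{-1/60}\big).
\]
Both terms in the bracket are positive powers of $r$, which gives \eqref{eq:centered}.

\medskip\noindent\textbf{Step 3: proof of \eqref{eq:vertical}.} Measure time, space and height in units $r$, $r^{2/3}$ and $r^{1/3}$, so that $|J|\asymp N$. Put
\[
L=r^{-\eps},\qquad a=N^{1/15},\qquad u=N^{1/4},\qquad\hat w=2Lu^{2/3}.
\]
Restart $f$ and $g$ at time $t$ from their restrictions to $[x\pm L]$, evaluate $\Psi$ on the resulting profile around $(x,t)$, and average over the landscape after time $t$. Call the result $\Phi(x,t)$. It is a function of the increments of $f(\cdot,t)$ and $g(\cdot,t)$ on $[x\pm L]$. It is $C$-Lipschitz in the uniform norm, because the evolution is a contraction, and it vanishes unless $H_L(x,t)=1$. W.o.p.\ the restart does not change $F(x,t)$. So $\E\Phi=O(r^K)$, and Lemma \ref{lem:conc} with $Y=1+F$ and $\delta=(u/N)^{1/2}$ gives
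\begin{equation}\label{eq:mart}
\int_J\big(F(x,t)-\E[\Phi(x,t)\mid\cF_{t-u}]\big)\,dt\prec(Nu)^{1/2}=N^{5/8}.
\end{equation}

Let $0\le b\le a$. By (L1), given $\cF_{t-u}$, the pair $(f(\cdot+b,t),g(\cdot+b,t))$ has, up to an additive constant, the law of $(f^b,g^b)$, where
\[
h^b(z)=\max_y\{h(y,t-u)+\cL(y,t-u;z,t)+2b(y-z)/u\}.
\]
By Lemma \ref{lem:reg}(ii), $h^b-h(\cdot,t)\prec au^{-1/3}$ uniformly on $[x\pm L]$. The two values of $\Phi$ thus differ by $\prec au^{-1/3}$. They both vanish unless one of the two profiles is non-constant on $[x\pm L]$. So Lemma \ref{lem:hit}(a), applied at $x$ and at $x+b$, gives
\[
\E[\Phi(x+b,t)-\Phi(x,t)\mid\cF_{t-u}]\prec au^{-1/3}\cdot L^{1/2}u^{-1/3}H_{\hat w}(x,t).
\]
By Lemma \ref{lem:renew}, $a^{-1}\int_0^a\Phi(x+b,t)\,db\prec La^{-3/4}H_{2a}(x,t)$. Average the last display over $b$ and use Lemma \ref{lem:hit}(a) again:
\[
\E[\Phi(x,t)\mid\cF_{t-u}]\prec L\,(au^{-1/3}+a^{-1/4})\,u^{-1/3}H_{\hat w}(x,t).
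\]
The bracket equals $2N^{-1/60}$. By Lemma \ref{lem:hit}(b), the integral over $J$ is $\prec L^2N^{2/3-1/60}$. Since $\eps$ is arbitrary, this and \eqref{eq:mart} prove \eqref{eq:vertical}. \qed

\section{Upper tail of the density}\label{sec:tail}

For $D\in\sC$, $w\le1$ and $s\in[0,1]$, let
\[
k_w(s)=\frac1{2w}\int_0^s\big(D(w,t)-D(-w,t)\big)\,dt,\qquad k=\lim_{w\searrow0}k_w
\]
when the limit exists. The map $D\mapsto k_w$ is $w^{-1}$-Lipschitz. For $D=\cD_{p,r}$ with $p=(x,t)$, the limit is
\[
k_{p,r}(s)=r^{-2/3}\kappa_x([t,t+rs]).
\]

\begin{lemma}\label{lem:k}
Under $\bP_0$ the limit $k$ exists almost surely, and $\|k_w-k\|_\infty\le w^{1/50}$ w.o.p.\ as $w\searrow0$.
\end{lemma}
\begin{proof}
Apply Proposition \ref{prop:lt} with $\alpha=1$, $\eta=1/30$ and $r=w^{30}$. W.o.p., every $\cD_{p,r}$ with $p\in[0,1]\times\{1\}$ has $\|k_w-k_{w'}\|_\infty\le w^{1/40}$ for all $w'\in[w/2,w]$. By Lemma \ref{lem:palm} and the Cauchy--Schwarz inequality, this bound holds w.o.p.\ under $\bP_\theta$ with $\theta=w^{10}$. By \eqref{eq:drift} it holds under $\bP_0$ with an extra error $w^8$. Sum over the widths $2^{-j}w$.
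\end{proof}

Let $\mathcal U$ be the family of compact convex subsets of $\R\times[0,1]$ that contain the origin and have diameter at most $1$. Define
\[
\Xi_1(k)=k(1),\qquad\Xi_2(k)=\sup_{U\in\mathcal U}\iint_Udy\,dk(s).
\]
The vertical sections of $U$ are intervals, so both functionals are $2$-Lipschitz in the uniform norm. Also $k(1/2)/2\le\Xi_2(k)\le k(1)$. Put
\begin{equation}\label{eq:beta}
\beta_d=\liminf_{M\to\infty}-M^{-3}\log\bP_0[\Xi_d(k)>M],\qquad d=1,2.
\end{equation}

\begin{prop}\label{prop:tail}
We have $0<\beta_d<\infty$.
\end{prop}

By the comparison above and scaling, it suffices to treat $k(1)$.

\subsection{Proof of the upper bound on the tail}

We show that under $\bP_0$, for $h\in\{f,g\}$, $w\le1$ and $p\ge2$,
\begin{equation}\label{eq:moment}
\Big\|\frac1{2w}\int_1^2\big(h(w,t)-h(-w,t)\big)\,dt\Big\|_p\le Cp^{1/3}.
\end{equation}
By Fatou's lemma and scaling, it follows that $\|k(2^{-j})-k(2^{-j-1})\|_p\le C2^{-2j/3}p^{1/3}$. Hence $\|k(1)\|_p\le Cp^{1/3}$, and $\beta_d>0$.

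\medskip\noindent\textbf{Step 1: martingale differences.} Let $y$ be the rightmost maximizer at time $t-u$ for $h(x,t)$, and put $V_u(x,t)=2(y-x)/u$. By (L1),
\[
\E[h(x,t)\mid\cF_{t-u}]=\E_{\mathcal A}\max_y\{h(y,t-u)+\mathcal A(y)-(x-y)^2/u\},
\]
where the law of $\mathcal A$ does not depend on $x$. After adding $x^2/u$, this is a convex function of $x$, with subgradient $2x/u+\E[V_u(x,t)\mid\cF_{t-u}]$. So
\begin{equation}\label{eq:slope}
\E[h(b,t)-h(a,t)\mid\cF_{t-u}]=\int_a^b\E[V_u(x,t)\mid\cF_{t-u}]\,dx.
\end{equation}
(Identities between the mean slope and the mean maximizer are well known; compare \cite{Pi}.) Comparing the lags $u$ and $u/2$ gives $\E[V_{u/2}-V_u\mid\cF_{t-u}]=0$ for almost every $(x,t)$.

\medskip\noindent\textbf{Step 2: the energy inequality.} Fix $|x|\le1$. Let $\xi(s,u)$ be the least non-negative number such that
\[
\Big|\cL(y,s;z,s+u)+\frac{(y-z)^2}u\Big|\le u^{1/3}\xi(s,u)+\frac{(y-x)^2+(z-x)^2}{20u}\qquad\text{for all }y,z.
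\]
Its law does not depend on $x,s,u$. By stationarity, (L2) on a unit square, and a union bound over squares, its tail is at most $Ce^{-cm^{3/2}}$. Define
\[
\cE_u(s)=\sup_y\Big\{h(y,s)-h(x,s)-\frac{(y-x)^2}{4u}\Big\}\ge0.
\]
Let $s=t-u$ and $\xi'(t)=\xi(s,u/2)+\xi(s+u/2,u/2)$. Suppose that an optimal path to $(x,t)$ is at $x+y$ at time $s$ and at $x+z$ at time $s+u/2$. Compare it with the route through $(x,s)$ and $(x,s+u/2)$. Since $2(y-z)^2+2z^2-(y^2+2z^2)/10\ge(y^2+z^2)/2$, we get $(y^2+z^2)/(4u)\le\cE_u(s)+2u^{1/3}\xi'(t)$. Hence
\begin{equation}\label{eq:V}
V_u(x,t)^2+V_{u/2}(x,t)^2\le Cu^{-1}\big(\cE_u(t-u)+u^{1/3}\xi'(t)\big).
\end{equation}
On the other hand, using every $y$ as a competitor for $h(x,s+5u)$ gives
\[
\cE_u(s)\le h(x,s+5u)-h(x,s)+2u^{1/3}\xi(s,5u).
\]

Let $u=1/n$, where $n\ge p$ is a power of $2$, and let $t_1,\dots,t_n\in[1,2]$ be a progression of step $u$. Sum the last inequality over $s=t_i-u$. The heights telescope to at most ten terms. Each has $L^p$ norm at most $Cp^{2/3}$, because $|h(x,t)|\le2\xi(0,t)+\sup_y\{|h_0(y)|-(y-x)^2/10\}$ for $t\le7$. The variables $\xi$ split into five i.i.d.\ families with exponential tails, so their sum has $L^p$ norm at most $C(n+p)$. The same bound holds for the i.i.d.\ variables $\xi'(t_i)$. Therefore
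\begin{equation}\label{eq:energy}
\Big\|\sum_{i=1}^n\Big(\cE_u(t_i-u)+u^{1/3}\big(1+\xi'(t_i)\big)\Big)\Big\|_p\le Cu^{-2/3}.
\end{equation}

\medskip\noindent\textbf{Step 3: summing over scales.} Let $G$ be the terminal value of a square integrable martingale started at zero, and let $Q$ be the sum of its quadratic variation and its predictable quadratic variation. By \cite[Theorem 2.1]{BT}, $\PP[|G|\ge a,\ Q\le v]\le2e^{-a^2/(2v)}$. Take $a=z\sqrt{p\|Q\|_p}$ and $v=z^{3/2}\|Q\|_p$, and integrate in $z\ge1$. This gives $\|G\|_p\le C\sqrt{p\|Q\|_p}$.

Apply this to $G=u\sum_i(V_{u/2}-V_u)(x,t_i)$. Since $\xi'(t)$ is independent of $\cF_{t-u}$, \eqref{eq:V} and \eqref{eq:energy} give $\|Q\|_p\le Cu^{1/3}$. Averaging over the offset of the progression, for almost every $x$,
\[
\Big\|\int_1^2(V_{u/2}-V_u)\,dt\Big\|_p\le C\sqrt p\,u^{1/6}.
\]
The same bound holds for $V_u-\E[V_u\mid\cF_{t-u}]$. At the coarsest scale $u\asymp1/p$, the Cauchy--Schwarz inequality with \eqref{eq:V} and \eqref{eq:energy} gives $\|\int_1^2V_u\,dt\|_p\le Cu^{-1/3}\le Cp^{1/3}$. Summing over dyadic scales, $\|\int_1^2\E[V_u\mid\cF_{t-u}]\,dt\|_p\le Cp^{1/3}$ for all dyadic $u\le1/p$. Average over $x\in[-w,w]$, use \eqref{eq:slope}, and let $u\to0$. This proves \eqref{eq:moment}. \qed

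\subsection{Proof of the lower bound on the tail}

Let $\theta$ be large. For the stationary pair, $\E\zeta([0,1]\times[1,1+\theta^3])=\theta^3$. On each vertical line, the times $t\in[1,1+\theta^3]$ with $\kappa_x([t,t+\theta^3])<\theta^3/2$ have $\kappa_x$-measure at most $\theta^3/2$. So Corollary \ref{cor:lt}(c) and Lemma \ref{lem:palm}, with $r=\theta^3$, give $\bP_\theta[k(1)\ge\theta/2]\ge1/2$.

Let $\widetilde\bP$ be defined like $\bP_\theta$, but with $\theta\min(|x|,3\theta)$ in place of $\theta|x|$. Under both laws, $|h_0(y)|\le2\theta|y|+A(1+|y|)$, where the random variable $A$ does not depend on $\theta$. By (L2), with probability tending to $1$, all maximizers at time $0$ for points of $[-1,1]\times(0,1]$ lie in $[-3\theta,3\theta]$, where the initial conditions agree. Hence $\widetilde\bP[k(1)\ge\theta/2]\ge1/3$.

By the Cameron--Martin formula, $d\widetilde\bP/d\bP_0$ has second moment $e^{3\theta^3/2}$. The Cauchy--Schwarz inequality gives $\bP_0[k(1)\ge\theta/2]\ge e^{-3\theta^3/2}/9$. Thus $\beta_d<\infty$. \qed

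\subsection{Independence of scales}

Write $k^{(a)}(s)=a^{-2/3}k(as)$. Under $\bP_0$ it has the law of $k$.

\begin{lemma}\label{lem:indep}
For all $K$ and $M$, and integers $1\le m\le n$,
\[
\bP_0\Big[\max_{0\le j<m}\Xi_d(k^{(n^{-j})})\le M-1\Big]\le\exp\big(-m\,\bP_0[\Xi_d(k)>M]\big)+C_Kn^{-K}.
\]
\end{lemma}
\begin{proof}
The small parameter is $1/n$. Set the increments of $S$ and $W_0$ on $[-n^{-1/3},n^{-1/3}]$ to zero, which changes $f_0$ and $g_0$ by $\prec n^{-1/6}$. Restrict the new initial conditions to $[-n^{1/3},n^{1/3}]$, and start them at time $1/n$ instead of time $0$.

By (L2) and the Brownian modulus of continuity, $h(y,1/n)-h_0(y)\prec n^{-1/3}$ uniformly on this interval. W.o.p.\ the interval contains all maximizers at time $1/n$ for points of $[-1,1]\times(1/n,1]$. So on that rectangle the profile changes by $\prec n^{-1/6}$. Compute $k_w$ from the new profile, with $w=n^{-1/20}$ and omitting times before $1/n$, and let $\Xi'=\Xi_d(k_w)$. By Lemma \ref{lem:k}, $|\Xi'-\Xi_d(k)|\le1/2$ w.o.p.

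The variable $\Xi'$ depends only on the Brownian increments over $n^{-1/3}\le|y|\le n^{1/3}$ and on the landscape during $[1/n,1]$. Its rescaled copies at the time scales $n^{-j}$ are therefore i.i.d., and the lemma follows.
\end{proof}

\section{Exact Hausdorff measure for the stationary pair}\label{sec:stat}

Define the upper densities
\[
\Theta_d(p)=\limsup_{r\searrow0}\frac{\Xi_d(k_{p,r})}{(\log\log\frac1r)^{1/3}}.
\]
By Corollary \ref{cor:lt}(c,d), almost surely, for all regular curves and all points,
\begin{equation}\label{eq:dens}
\Theta_1(\gamma(t),t)=\limsup_{r\searrow0}\frac{\kappa_\gamma([t,t+r])}{\phi_1(r)},\qquad\Theta_2(p)=\limsup_{r\searrow0}\ \sup_{U\in\mathcal U}\frac{\zeta(p+rU)}{\phi_2(r)}.
\end{equation}

\begin{prop}\label{prop:dens}
Almost surely the following hold for all regular curves $\gamma$.
\begin{enumerate}[(a)]
\item For $d=1,2$, we have $\Theta_d(\gamma(t),t)\le\beta_d^{-1/3}$ for $\kappa_\gamma$-almost every $t$.
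\item The set $\{t\in\NC_\gamma:\Theta_1(\gamma(t),t)<\beta_1^{-1/3}\}$ is $\cH^{\phi_1}$-null, and $\{p\in\NC:\Theta_2(p)<\beta_2^{-1/3}\}$ is $\cH^{\phi_2}$-null.
\end{enumerate}
\end{prop}

\subsection{From the Palm law to all curves}

Fix $\alpha$ and let $\tau=\sigma/20$, with $\sigma$ from Proposition \ref{prop:erg}. Given $r_n=e^{-cn}$, put $\rho_n=r_n^{1+6\tau}$. Let $\mathcal I_n$ be a partition of $[1,2]$ into intervals with lengths in $[\rho_n,2\rho_n]$. Call $(x,t)\in\NC$ \emph{$n$-thin} if
\[
\mu_t([x\pm\rho_n^{2/3}])\le\rho_n^{1/3+\tau},
\]
and \emph{$n$-thick} otherwise. The next lemma is proved in Appendix \ref{sec:thin}.

\begin{lemma}\label{lem:thin}
Let $\cN_i=[a_i,b_i]\cap\Z$ be disjoint intervals of positive integers with $b_i/a_i\to\infty$ and $b_i\le a_i^2$. Consider the points of $[-1,1]\times[1,2]$ that are $n$-thin for all large $n\in\bigcup_i\cN_i$. Almost surely, their time coordinates form a set of Hausdorff dimension less than $2/3$.
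\end{lemma}

\begin{lemma}\label{lem:transfer}
Let $\Upsilon_n:\sC\to\R$ be deterministic and $r_n^{-\tau}$-Lipschitz. Put $q_n=\bP_0[\Upsilon_n(\cD)>0]$ and $B_n=\{p:\Upsilon_n(\cD_{p,r_n})\ge1\}$. Almost surely there is $A<\infty$ such that for all large $n$ and all $\gamma\in\Gamma_\alpha$:
\begin{enumerate}[(a)]
\item $\kappa_\gamma\{t\in[1,2]:(\gamma(t),t)\in B_n\}\le Aq_n+r_n^{\tau/40}$;
\item at most $\rho_n^{-2/3}(n^C\sqrt{q_n}+r_n^\tau)$ intervals of $\mathcal I_n$ contain the time coordinate of an $n$-thick point $(x,t)\in B_n$ with $|x-\gamma(t)|\le\rho_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Drop the index $n$, and let $w=\rho^{2/3}\log^{C_0+1}(1/\rho)$. By Lemma \ref{lem:reg}(i), moving $p$ by $2\rho$ in time and $w$ in space changes $\Upsilon(\cD_{p,r})$ by $\prec r^{-\tau}(\rho/r)^{1/3}=r^\tau$. Let $\chi=\min(1,(4\Upsilon-2)_+)$. If $\chi>0$ at $(0,1)$, then w.o.p.\ $\Upsilon>1/4$ at all $(y,1)$ with $|y|\le w$. So for $r\le v\le w$, Lemma \ref{lem:palm} and \eqref{eq:drift} give
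\begin{equation}\label{eq:palmbound}
\E\big[\mu_1([-v,v])\,\chi(\cD_{(0,1),r})\big]\le2v(q+r).
\end{equation}
Also, if $B$ comes within $\rho$ of $\gamma$ during $I\in\mathcal I$, then $\chi=1$ along $\gamma$ throughout $I$.

(a) Let $v=\rho^{2/3+\tau}$. By Proposition \ref{prop:lt} and \eqref{eq:active}, replacing $\kappa_\gamma$ by $\kappa_{\gamma,v}$ on the intervals of $\mathcal I$ costs at most $\rho^{\tau/30-o(1)}$ in total. Apply Proposition \ref{prop:erg} to the observable $\min(1,r^{-1/3}\mu_t([x\pm v]))\,\chi$. For large $n$ the truncation at $1$ has no effect, by Lemma \ref{lem:reg}(i). So the measure in (a) is at most
\[
\frac{r^{1/3}}{2v}\Big(Ar^{-1/3}\,2v(q+r)+r^{1/3+\sigma}\Big)+\rho^{\tau/30-o(1)}.
\]
This proves (a), since $r^{2/3}/v\le r^{-6\tau}$.

(b) Use the observable $\min(1,\rho^{-1/3-\tau}\mu_t([x\pm w]))\,\chi$, which is $Cr^{-4\tau}$-Lipschitz. By Lemma \ref{lem:reg}(iii), it equals $1$ along $\gamma$ throughout each interval being counted. By \eqref{eq:fixed} and \eqref{eq:palmbound}, its mean is at most $b+2w(q+r)/b$ for every $b>0$, and hence at most $3\sqrt{w(q+r)}$. Proposition \ref{prop:erg} bounds the count by $\rho^{-1}\big(3A\sqrt{w(q+r)}+r^{1/3+\sigma}\big)$, which proves (b).
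\end{proof}

\subsection{Proof of Proposition \ref{prop:dens}}

Write $\beta=\beta_d$, fix a small $\delta>0$, and put $w=r_n^{\tau/2}$. For some $c>0$ we have $\|k_w-k\|_\infty\le r_n^c$ w.o.p. This holds under $\bP_0$ by Lemma \ref{lem:k}, and for all $\cD_{p,r_n}$ with $p\in[-1,1]\times[1,2]$ by Proposition \ref{prop:lt}.

(a) Take $r_n=e^{-\delta n}$, $M_n=((1+\delta)\beta^{-1}\log n)^{1/3}$ and $\Upsilon_n=\Xi_d(k_w)-M_n$. By \eqref{eq:beta}, $q_n\le n^{-1-\delta/2}$ for large $n$. By Lemma \ref{lem:transfer}(a) and the Borel--Cantelli lemma for the measure $\kappa_\gamma$, almost every point $p$ of $\gamma$ has $\Xi_d(k_{p,r_n})\le M_n+2$ for all large $n$. The function $r\mapsto r^{d-1/3}\Xi_d(k_{p,r})$ is non-decreasing. So $\Theta_d(p)\le e^{2\delta}((1+\delta)/\beta)^{1/3}$, and we let $\delta\to0$.

(b) By \eqref{eq:beta}, there are $M_i\to\infty$ with $\bP_0[\Xi_d(k)>M_i]\ge e^{-(1+\delta)\beta M_i^3}$. Let
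\[
\cN_i=\{n:(1+2\delta)\beta M_i^3\le\log n\le(1+3\delta)\beta M_i^3\}.
\]
Along a subsequence these sets satisfy the hypotheses of Lemma \ref{lem:thin}. Take $r_n=e^{-n}$. For $n\in\cN_i$ put $m=\lfloor n/\log^2n\rfloor$ and
\[
\Upsilon_n=M_i-2-\max_{0\le j<m}\Xi_d\big((k_w)^{(n^{-j})}\big),
\]
and put $\Upsilon_n=0$ for other $n$. Since $n^m=r_n^{-o(1)}$, this functional is $r_n^{-\tau}$-Lipschitz for large $n$, and replacing $k_w$ by $k$ changes it by $o(1)$. Moreover $m\,\bP_0[\Xi_d(k)>M_i]\ge mn^{-(1+\delta)/(1+2\delta)}$, which grows like a power of $n$. By Lemma \ref{lem:indep}, $q_n$ decays faster than every power of $n$.

By Lemma \ref{lem:transfer}(b), the times at which $\gamma$ visits an $n$-thick point of $B_n$ are covered by $n^{-3}\rho_n^{-2/3}$ intervals of $\mathcal I_n$. Applying the same bound to the lines $x\in\rho_n\Z$, the $n$-thick points of $B_n$ in $[-1,1]\times[1,2]$ are covered by $Cn^{-3}\rho_n^{-5/3}$ squares of side $2\rho_n$. The $\phi_1$-cost of the first cover and the $\phi_2$-cost of the second are summable in $n$. So the points that are $n$-thick and lie in $B_n$ for infinitely many $n$ form a null set.

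Now let $p\in\NC$ have $\Theta_d(p)<((1+3\delta)\beta)^{-1/3}$. All scales $s=r_nn^{-j}$ with $j<m$ satisfy $\log\log\frac1s=\log n+o(1)$. Hence $p\in B_n$ for all large $n\in\bigcup_i\cN_i$. Outside the null set just found, $p$ is therefore $n$-thin for all large such $n$. By Lemma \ref{lem:thin}, its time coordinate lies in a set $T$ of dimension less than $2/3$. We have $\cH^{\phi_1}(T)=\cH^{\phi_2}([-1,1]\times T)=0$. Letting $\delta\to0$ completes the proof. \qed

\subsection{Identification of the measures}

\begin{prop}\label{prop:stat}
The identities in Theorems \ref{thm:2d} and \ref{thm:1d} hold almost surely for the stationary pair, with $c_d=\beta_d^{1/3}$.
\end{prop}
\begin{proof}
This is the usual density argument. We give it for $d=2$. For $d=1$, replace $\mathcal U$ by $\{[0,1]\}$ and use that $\kappa_\gamma$ is carried by $\vNC_\gamma$.

Let $b>\beta_2^{-1/3}$. Let $\mathcal K$ be a compact set of points $p$ with $\zeta(p+rU)\le b\phi_2(r)$ for all $r\le\eps$ and $U\in\mathcal U$. If a closed set $V$ of diameter $r\le\eps$ meets $\mathcal K$, then the convex hull of $V\cap\mathcal K$ has the form $p+rU$, where $p$ is an earliest point of $V\cap\mathcal K$. So $\zeta(V\cap\mathcal K)\le b\phi_2(\diam V)$, and $\zeta(\mathcal K)\le b\,\cH^{\phi_2}(\mathcal K)$. By \eqref{eq:dens}, Proposition \ref{prop:dens}(a) for vertical lines, and inner regularity, $\zeta(A)\le b\,\cH^{\phi_2}(\NC\cap A)$ for all Borel $A$.

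Now let $0<b<\beta_2^{-1/3}$, and let $O$ be open and relatively compact in $\HH$. Each point of $O\cap\{\Theta_2>b\}$ lies in arbitrarily small compact sets $V\subset O$ with $\zeta(V)>b\phi_2(\diam V)$. By Vitali's covering lemma, there are disjoint such sets $V_i$, of diameter at most $\eps$, with the following property. For every $j$, the set $O\cap\{\Theta_2>b\}$ is covered by $V_1,\dots,V_j$ and sets of diameter $5\diam V_i$, $i>j$. We have $\sum_i\phi_2(\diam V_i)\le\zeta(O)/b<\infty$, and $\phi_2$ is doubling. Letting $j\to\infty$ and then $\eps\to0$, and using Proposition \ref{prop:dens}(b), gives $\cH^{\phi_2}(\NC\cap O)\le\zeta(O)/b$. Outer regularity finishes the proof.
\end{proof}

\section{General initial conditions: Proofs of Theorems \ref{thm:2d}, \ref{thm:1d} and \ref{thm:supp}}\label{sec:gen}

We have shown that the stationary profile almost surely has three properties, for all regular curves:
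\begin{enumerate}[(P1)]
\item $\kappa_\gamma$ exists, and the identities in Theorems \ref{thm:2d} and \ref{thm:1d} hold;
\item $\zeta$ and $\kappa_\gamma$ give no mass to any level set of the profile;
\item $\supp\kappa_\gamma=\vNC_\gamma$.
\end{enumerate}
(For $\zeta$, (P2) holds because $\mu_t$ gives no mass to a level set of $\cD(\cdot,t)$.) These properties are local, and they are unaffected by adding a constant to the profile.

\medskip\noindent\textbf{Step 1: two point sources.} We adapt the spike argument of \cite{GZ}. Fix $y_1<y_2$ and a compact $\mathcal K\subset\HH$, and put $h_i=\cL(y_i,0;\cdot)$. Take a time $s>0$ earlier than all of $\mathcal K$. By (L2), all geodesics from $[y_1-1,y_2+1]\times\{0\}$ to $\mathcal K$ cross time $s$ in a bounded interval. By (L4) and time reversal, almost surely there is $\delta>0$ such that $\cL(y,0;\cdot,s)-h_i(\cdot,s)$ is constant on that interval whenever $|y-y_i|\le\delta$. For such $y$, the function $\cL(y,0;\cdot)-h_i$ is then constant on $\mathcal K$.

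The processes $B_1=(S-X)/2$ and $B_2=(S+X)/2$ are independent Brownian motions with drift. Fix $l>1+\max_i|y_i|$. For a large constant $C$ and every $A>0$, the following event has positive probability:
\begin{itemize}
\item on $[-l,l]$, each $B_i(y)$ is within $1$ of $A|y_i|-A|y-y_i|$;
\item $X\le X(-l)+1$ on $(-\infty,-l]$;
\item $|B_i(\pm y)-B_i(\pm l)|\le Cy$ for all $y\ge l$.
\end{itemize}
On this event $\overline X-X\le5$ on $[-l,l]$. Consequently, for all $y$,
\[
f_0(y)\le f_0(y_1)-A\min(|y-y_1|,1)+C'(1+|y|),
\]
with $C'$ independent of $A$, and the same holds for $g_0$ and $y_2$. If $A$ is large, depending on $\cL$, then by (L2) all maximizers for $f$ and $g$ on $\mathcal K$ are within $\delta$ of $y_1$ and $y_2$ respectively.

So for almost every $\cL$, with positive conditional probability, the stationary profile equals $h_2-h_1$ plus a constant on $\mathcal K$. By Fubini's theorem, $h_2-h_1$ almost surely satisfies (P1)--(P3). From now on we assume this for all pairs of rational sources with a common time coordinate, and we assume (L2) and (L5). The rest of the argument is deterministic.

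\medskip\noindent\textbf{Step 2: a finite representation.} Let $f,g$ be arbitrary height functions, and let $q=(x,t)\in\HH$. Fix $0<s_0<s_1<s_2<t$. Choose $l$ so that for points near $q$, all maximizers at time $s_0$ for $f$ and $g$ lie in $[-l,l]$. By (L5), the geodesics from $[-l,l]\times\{s_0\}$ to $q$ have finitely many restrictions to $[s_1,s_2]$. So there are rational $s<s'$ in $(s_1,s_2)$ such that any two of them either agree or are disjoint on $[s,s']$. Let $\pi_1<\dots<\pi_m$ be the restrictions to $[s,s']$, and put $z_i=(\pi_i(s'),s')$.

Every geodesic from $(\pi_i(s),s)$ to $q$ extends backwards to one of the geodesics above, so it passes through $z_i$. By (L5), there are a neighborhood $V$ of $q$ and rational points $p_i$ at time $s$, close to $(\pi_i(s),s)$ and in the same order, with two properties. Every geodesic from $p_i$ to $V$ passes through $z_i$, and every geodesic from $[-l,l]\times\{s_0\}$ to $V$ passes through some $z_i$. Put $h_i=\cL(p_i;\cdot)-\cL(p_i;z_i)$. Then $h_i=\cL(z_i;\cdot)$ on $V$, and
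\begin{equation}\label{eq:rep}
f=\max_i\,(f(z_i)+h_i),\qquad g=\max_i\,(g(z_i)+h_i)\qquad\text{on }V.
\end{equation}

\medskip\noindent\textbf{Step 3: proofs of Theorems \ref{thm:2d} and \ref{thm:1d}.} We work in $V$. Spatial increments of $h_i$ are non-decreasing in $i$, so those of $f$ and $g$ lie between those of $h_1$ and $h_m$. Hence $\cD(\cdot,t)$ has locally bounded variation and $\mu_t\le\mu_t^*$, where a star refers to the profile $h_m-h_1$.

Let $B$ be the union of the boundaries of the sets on which two terms of one maximum in \eqref{eq:rep} are equal. Each such boundary lies both in a level set and in the non-constancy set of some $h_j-h_i$. By (P1) and (P2) for these profiles, $\cH^{\phi_2}(B)=0$, and the set of times at which a regular curve is in $B$ is $\cH^{\phi_1}$-null. By (P1), these two sets are null for $\zeta^*$ and $\kappa^*_\gamma$. They are therefore null for $\zeta$, and for every weak limit point of $\kappa_{\gamma,w}$.

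Off the closed set $B$, the profile $\cD$ is locally a constant plus some $h_j-h_i$. So the limit point is unique, (P2) holds, and the identities hold for $\NC$ and $\NC_\gamma$. By (P2), $\kappa_\gamma$ is carried by $\vNC_\gamma$, which gives the identity for $\vNC_\gamma$.

Finally, if $\zeta$ vanishes on an open box, then $\cD$ depends only on time there. The bound \eqref{eq:mp} holds for any pair, and by (L2) the maximizers in it tend to $x$, locally uniformly, as $s\nearrow t$. So $\cD$ is constant on the box, and $\supp\zeta=\NC$. \qed

\medskip\noindent\textbf{Step 4: proof of Theorem \ref{thm:supp}.} Let the pair be ordered. Suppose that $\cD$ is not constant along $\gamma$ on an open interval $J$ over which the curve stays in $V$. We must show that $\kappa_\gamma(J)>0$.

Each function $g(z_j)+h_j-f(z_i)-h_i$ takes countably many values at the times near which it is constant along $\gamma$. Choose $t_0\in J$ such that $\ell=\cD(\gamma(t_0),t_0)$ is none of these values. Taking $i=j$ shows that $\ell\ne\cD(z_i)$ for all $i$.

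At $(\gamma(t_0),t_0)$, let $i$ be the largest optimal index for $f$ in \eqref{eq:rep}, and let $j$ be the smallest for $g$. As in \eqref{eq:mp}, $\cD(z_i)<\ell<\cD(z_j)$. Since the pair is ordered, $i<j$. Near this point $f$ uses only indices at most $i$, and $g$ only indices at least $j$. So there $\mu_t$ dominates the variation measure of $h_j-h_i$. By the choice of $t_0$, the profile $h_j-h_i$ is not constant along $\gamma$ near $t_0$. Its property (P3) gives $\kappa_\gamma(J)>0$. \qed

\begin{proof}[Proof of Corollary \ref{cor:point}]
By (L2), $\cD(x,t)=4x/t+o(1)$ as $t\searrow0$, for every $x$. So $\cD(x,\cdot)$ is non-constant for all $x\ne0$. It is also non-constant for $x=0$, because (L3) implies that $\cD(0,1)\ne0$ almost surely. Now apply the three theorems.
\end{proof}

\appendix
\section{Thin points}\label{sec:thin}

We prove Lemma \ref{lem:thin}. A \emph{gap} at time $t$ is a component of $\R\setminus\supp\mu_t$, and its \emph{level} is the value of $\cD(\cdot,t)$ on it. A point that is thin at many scales must have an unusually long gap on each side, at each of those scales.

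Fix a large $i$, and take $\rho=\rho_{b_i}$ as the small parameter. Define $e_1<e_2<2$ by $1/e_1=1/2+\tau$ and $e_2=(e_1+2)/2$. Put
\[
w=\rho^{2/3}\log^{C_0+1}(1/\rho),\qquad s_0=w^{1/e_1},\qquad s_1=(\rho_{a_i}^{2/3}/3)^{1/e_1}.
\]
The assumptions on $a_i$ and $b_i$ give $s_1=\rho^{o(1)}$, and they make $s_1$ smaller than every power of $1/\log(1/\rho)$.

Let $(x,t)$ be $n$-thin for all $n\in\cN_i$, and take $t'\in\rho\Z$ within $\rho$ of $t$. By Lemma \ref{lem:reg}(iii), almost surely for large $i$, there is $x'\in\supp\mu_{t'}$ within $w$ of $x$, and
\[
\mu_{t'}([x'\pm v])\le\mu_t([x\pm3v])\le Cv^{1/2+3\tau/2}\qquad\text{for }w\le v\le\rho_{a_i}^{2/3}/3.
\]
Therefore
\begin{equation}\label{eq:thin}
\text{some }x'\in[-2,2]\cap\supp\mu_{t'}\text{ has }\mu_{t'}([x'\pm s^{e_1}])<s\text{ for all }s\in[s_0,s_1].
\end{equation}
We show that for fixed $t'$ this has probability at most $s_0^{1-o(1)}=\rho^{1/3+2\tau/3-o(1)}$. By Markov's inequality and the Borel--Cantelli lemma, for all large $i$ the times in question are then covered by $\rho^{-2/3+\tau/2}$ intervals of length $2\rho$. This proves the lemma.

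\medskip\noindent\textbf{Step 1: long gaps.} W.o.p., for all $s\in[s_0,s_1]$, every open subinterval of $[-3,3]$ with length $s^{e_1}$ and mass less than $s$ meets a gap of length at least $s^{e_2}$. Indeed, an interval meeting no such gap contains at least $cs^{e_1-e_2}$ consecutive blocks of length of order $s^{e_2}$, each with a zero of $Z$ in its first half. After such a zero, the block gains mass $s^{e_2/2}\gg s$ with conditional probability at least $c$. So the failure probability is at most $\exp(-cs^{e_1-e_2})$, which allows a union bound over dyadic $s$ and a grid of positions.

\medskip\noindent\textbf{Step 2: a Poisson estimate.} Measure levels from the first zero of $Z$ to the right of $-\log^2\rho$. W.o.p.\ this zero is to the left of $-3$, and the levels on $[-3,3]$ are at most $|\log\rho|^3$. The levels and lengths $(\ell,z)$ of the later gaps form a Poisson process with intensity at most $Cz^{-3/2}\,d\ell\,dz$.

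Assume \eqref{eq:thin} and the event of Step 1, and take $\ell_0\in s_0\Z$ within $s_0$ of the level of $x'$. For every $s\in[s_0,s_1]$ there are two gaps, one on each side of $x'$, with $|\ell-\ell_0|\le2s$ and $z\ge s^{e_2}$. So if
\[
I(\ell,z)=\int_{s_0}^{s_1}\one\big[|\ell-\ell_0|\le2s,\ s^{e_2}\le z\big]\,\frac{ds}s,
\]
then the sum of $I$ over all gaps is at least $2\log(s_1/s_0)$. Where $I>0$ we have
\[
e^{I}\le\frac{\min(z^{1/e_2},s_1)}{\max(s_0,|\ell-\ell_0|/2)}\qquad\text{and}\qquad|\ell-\ell_0|\le2s_1.
\]
By the exponential formula for Poisson processes,
\[
\log\E e^{\sum I}\le C\log(1/s_0)\int_0^\infty\min(z^{1/e_2},s_1)\,z^{-3/2}\,dz\le C\log(1/s_0)\,s_1^{1-e_2/2}=o(1).
\]
Each $\ell_0$ thus contributes probability at most $C(s_0/s_1)^2=s_0^{2-o(1)}$. There are $s_0^{-1-o(1)}$ choices of $\ell_0$, which gives the required bound. \qed

\begin{thebibliography}{99}
\small
\bibitem{BGH} R. Basu, S. Ganguly and A. Hammond. Fractal geometry of Airy$_2$ processes coupled via the Airy sheet. \emph{Ann. Probab.} 49 (2021).
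\bibitem{BaGH} E. Bates, S. Ganguly and A. Hammond. Hausdorff dimensions for shared endpoints of disjoint geodesics in the directed landscape. \emph{Electron. J. Probab.} 27 (2022).
\bibitem{BT} B. Bercu and A. Touati. Exponential inequalities for self-normalized martingales with applications. \emph{Ann. Appl. Probab.} 18 (2008).
\bibitem{Bh} M. Bhatia. Atypical stars on a directed landscape geodesic. arXiv:2211.05734.
\bibitem{BSS} O. Busani, T. Sepp\"al\"ainen and E. Sorensen. The stationary horizon and semi-infinite geodesics in the directed landscape. \emph{Ann. Probab.} 52 (2024). arXiv:2203.13242.
\bibitem{CH} I. Corwin and A. Hammond. Brownian Gibbs property for Airy line ensembles. \emph{Invent. Math.} 195 (2014).
\bibitem{Diso} D. Dauvergne. Last passage isometries for the directed landscape. \emph{Probab. Theory Related Fields} 186 (2023).
\bibitem{D27} D. Dauvergne. The 27 geodesic networks in the directed landscape. arXiv:2302.07802.
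\bibitem{DOV} D. Dauvergne, J. Ortmann and B. Vir\'ag. The directed landscape. \emph{Acta Math.} 229 (2022).
\bibitem{DP} D. Dauvergne and O. S. Pankratz. Geodesic networks and the disjointness gap in the directed landscape. arXiv:2602.09859.
\bibitem{GH} S. Ganguly and M. Hegde. Local and global comparisons of the Airy difference profile to Brownian local time. arXiv:2103.12029.
\bibitem{GZ} S. Ganguly and L. Zhang. Fractal geometry of the space-time difference profile in the directed landscape via construction of geodesic local times. arXiv:2204.01674.
\bibitem{Ha} A. Hammond. Exponents governing the rarity of disjoint polymers in Brownian last passage percolation. \emph{Proc. Lond. Math. Soc.} 120 (2020).
\bibitem{Pe} E. Perkins. The exact Hausdorff measure of the level sets of Brownian motion. \emph{Z. Wahrsch. Verw. Gebiete} 58 (1981).
\bibitem{Pi} L. P. R. Pimentel. Integration by parts and the KPZ two-point function. arXiv:2007.07726.
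\bibitem{RS} F. Rassoul-Agha and M. Sweeney. Shocks, instability, and the twenty networks of infinite geodesics in the directed landscape. arXiv:2604.12963.
\bibitem{RT} C. A. Rogers and S. J. Taylor. Functions continuous and singular with respect to a Hausdorff measure. \emph{Mathematika} 8 (1961).
\bibitem{RP} L. C. G. Rogers and J. W. Pitman. Markov functions. \emph{Ann. Probab.} 9 (1981).
\bibitem{TW} S. J. Taylor and J. G. Wendel. The exact Hausdorff measure of the zero set of a stable process. \emph{Z. Wahrsch. Verw. Gebiete} 6 (1966).
\bibitem{Wi} D. Williams. Path decomposition and continuity of local time for one-dimensional diffusions, I. \emph{Proc. London Math. Soc.} 28 (1974).
\end{thebibliography}

\end{document}
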